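\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\F}{{\rm F}}
\newcommand{\tr}{\intercal}
\newcommand{\Vth}{V_{\rm th}}
\newcommand{\Vtot}{V_{\rm tot}}

\begin{document}
\title{Sharp rates for overlap matrix concentration\\ in optimal Bayesian inference}
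\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study optimal Bayesian inference of a signal with $n$ vector components, perturbed by a Gaussian side channel of strength $s$. We determine the worst-case order of the fluctuations of the overlap matrix, jointly in $n$ and $s$. If the free energy has variance $O(1/n)$, the total variance of the overlap, averaged over the perturbation, is $O(1/(s\sqrt n))$. Without any hypothesis on the free energy, the thermal variance is $O(1/(sn))$ and the variance at fixed signal and data is $O(1/\sqrt{sn})$. Models built from random parity checks attain all three rates. We also give a necessary and sufficient condition for overlap concentration, and bounds for signals having only a second moment, with explicit dependence on the dimension of the components.
\end{abstract}

\section{Introduction}

Many proofs of replica symmetric formulas in high-dimensional inference rest on the concentration of the overlap between the signal and a sample of the posterior \cite{BM,LM}. Symmetries and phase transitions can prevent this concentration. One therefore reveals a little more about the signal through a Gaussian channel, whose signal-to-noise ratio is of a small order $s$ and is averaged over. If each of the $n$ signal components is a vector in $\RR^K$, as in tensor factorization of rank $K$ \cite{LBM,Mourrat} or in the committee machine \cite{Aubin}, the overlap is a $K\times K$ matrix. Its rate of concentration determines how small $s$ can be taken, and it enters the finite-size errors of these proofs.

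Barbier \cite{Barbier} proved a general concentration theorem for this matrix. For bounded signals he bounded the thermal variance by $C(sn)^{-1/2}$. When the free energy has variance $O(1/n)$ he bounded the total variance by $C(s^4n)^{-1/6}$. For scalar overlaps the better bound $C(s^4n)^{-1/3}$ is available, see Barbier and Panchenko \cite{BP} and the references there. Reeves \cite{Reeves} obtained a variance inequality between the overlap matrix and the free energy, and used it along order-preserving paths of perturbations with $K$ allowed to grow. It leads to an error of order $n^{-1/5}$ for the mutual information, which is the value found on balancing $s$ against $(s^2n)^{-1/3}$. Barbier, Ko and Rahman \cite{BKR} proved thermal concentration under a scalar perturbation for $K=o(n^{1/4})$. Chen and Issa \cite{CI} showed, for tensor models and without a rate, that no averaging is needed at interior points of differentiability of the limiting free energy. To our knowledge, no general bound on the total variance decaying faster than $n^{-1/3}$ at fixed $s$ was known, even for $K=1$.

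We find the optimal rates. Under the assumptions of \cite{Barbier}, and with the same perturbation, the total variance is at most $C(s^2n)^{-1/2}$ and the thermal variance is at most $C(sn)^{-1}$. Neither bound can be improved, in $n$ or in $s$. For the total variance the lower bound holds at every perturbation of size $O(s)$, so no other way of choosing it can do better. We then examine the assumption on the free energy. We replace it by a condition that is necessary and sufficient, and we show that with no condition at all the overlap concentrates, at the optimal rate $(sn)^{-1/2}$, around its average over the noise of the side channel.

The proofs use the Brownian representation of the Gaussian channel, which is familiar from pointwise I-MMSE relations \cite{VW} and stochastic localization \cite{EM}. Its use for comparing the overlap with the free energy, and the use of order-preserving paths, are due to Reeves \cite{Reeves}. The improvement has two sources. First, the second-order Stein formula \cite{Stein,BZ} controls the thermal fluctuations without loss, and shows that the overlap is close to a monotone function of the signal-to-noise ratio. Second, in the classical passage from a convex function to its derivative, we adapt the step of the finite difference to the point considered. The partition used for this resembles the one in Weidl's proof of the critical Lieb--Thirring inequality \cite{Weidl}. The lower bounds are built on random binning \cite{SW}.

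Section~\ref{sec:setting} describes the setting. Section~\ref{sec:pert} introduces the perturbation and states the results. Section~\ref{sec:proof} proves the concentration theorems, using two propositions on monotone functions that are established in section~\ref{sec:mono}. Section~\ref{sec:lower} constructs the models attaining the rates.

\section{Optimal Bayesian inference with vector components}\label{sec:setting}

\subsection{Setting}

Hyper-parameters $\theta$ are drawn first, then a signal $X\in\RR^{n\times K}$ from a prior $P_0(\,\cdot\,|\theta)$, and then data $\widetilde Y$ from a channel $P_{\rm out}(\,\cdot\,|X,\theta)$. The statistician knows these laws and observes $\cY\equiv(\widetilde Y,\theta)$. We write $\langle-\rangle_0$ for the expectation under the posterior of $X$ given $\cY$. No independence or exchangeability is assumed. We only require
\[
0<\rho\equiv\frac1n\EE\|X\|_\F^2<+\infty\,.
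\]
The signal is called \emph{bounded} if $X\in[-S,S]^{n\times K}$, in which case $\rho\le KS^2$. This covers the examples of \cite{Barbier}: tensor factorization, the committee machine and multi-layer generalized linear models. For a posterior sample $x$, the \emph{overlap matrix} is
\[
Q\equiv\frac1nX^\tr x\,.
\]

The $k$-th column of $X$ is $X^k$, and $(e_k)$ is the canonical basis. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the norm in $L^2(\mathbb P)$, $\sd$ for the standard deviation and $\preceq$ for the Loewner order. Constants $c,C$ are positive and may change from line to line. They are universal unless a dependence is indicated.

\subsection{The Nishimori identity}

Given everything that is observed, the signal and any number of posterior samples (replicas) are independent and have the same law. This consequence of Bayes' formula is known as the Nishimori identity. It remains valid when further observations are added, provided the posterior takes them into account.

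\section{The Gaussian channel perturbation}\label{sec:pert}

For a positive semidefinite $K\times K$ matrix $\lambda$ the statistician also receives
\[
Y=X\lambda^{1/2}+Z\,,
\]
where $Z$ has i.i.d.\ standard Gaussian entries and is independent of $(X,\cY)$. The expectation under the posterior given $(\cY,Y)$ is
\begin{equation}\label{eq:H}
\langle-\rangle=\frac{\langle-\,e^{-\mathcal H_\lambda}\rangle_0}{\langle e^{-\mathcal H_\lambda}\rangle_0}\,,\qquad
\mathcal H_\lambda(x)\equiv\frac12\Tr(x\lambda x^\tr)-\Tr\big((X\lambda+Z\lambda^{1/2})x^\tr\big)\,.
\end{equation}
Let $m\equiv\langle x\rangle$, and let $M\equiv m^\tr m/n$ be the thermal average of the overlap between two replicas. We write $\EE_Z$ for the expectation over $Z$ at fixed $(X,\cY)$. We study three variances, all functions of $\lambda$:
\[
\Vth\equiv\EE\big\langle\|Q-M\|_\F^2\big\rangle\,,\qquad
V_Z\equiv\EE\big\langle\|Q-\EE_Z\langle Q\rangle\|_\F^2\big\rangle\,,\qquad
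\Vtot\equiv\EE\big\langle\|Q-\EE\langle Q\rangle\|_\F^2\big\rangle\,.
\]
Note that $\EE\langle\|Q-\langle Q\rangle\|_\F^2\rangle\le\Vth$.

Fix $s\in(0,1]$. As in \cite{Barbier}, $\EE_\lambda$ is the uniform average over the cube
\[
\cD\equiv\big\{\lambda=\lambda^\tr:\ \lambda_{kl}\in(s,2s)\text{ for }k\ne l,\ \ \lambda_{kk}\in(2Ks,(2K+1)s)\big\}\,,
\]
of dimension $p\equiv K(K+1)/2$. By diagonal dominance, $2sI\preceq\lambda\preceq4KsI$ on $\cD$. We also consider one-parameter perturbations. An \emph{expanding path} is a continuous map $\tau\in[0,s]\mapsto\lambda(\tau)$ such that
\[
\lambda(0)\succeq sI\,,\qquad\lambda(\tau')-\lambda(\tau)\succeq(\tau'-\tau)I\quad\text{for }\tau\le\tau'\,.
\]
The uniform average along the path is denoted $\EE_\tau$. The simplest example is the scalar perturbation $\lambda(\tau)=(s+\tau)I$.

The free energy of the perturbed model is $F(\lambda)=F_0+G(\lambda)$, where
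\[
F_0\equiv-\frac1n\ln\int dP_0(x|\theta)P_{\rm out}(\widetilde Y|x,\theta)\,,\qquad G(\lambda)\equiv-\frac1n\ln\langle e^{-\mathcal H_\lambda}\rangle_0\,.
\]
The variable $-nG$ is the log-likelihood ratio of $Y$ against pure noise, given $\cY$. By convexity of the relative entropy it is integrable and $0\le-\EE G(\lambda)\le\|\lambda\|\rho/2$. The following assumption, with $\mathcal A=\cD$, is the one made in \cite{Barbier}.

\begin{hypothesis}[Free energy concentration on a set $\mathcal A$]\label{hyp}
For all $\lambda\in\mathcal A$, $\Var F(\lambda)\le C_f/n$.
\end{hypothesis}

Only increments of the free energy will matter. We define
\begin{equation}\label{eq:sigma}
\Phi(\lambda)\equiv\EE_ZG(\lambda)\,,\qquad\sigma(\mathcal A)\equiv\sup_{\lambda,\lambda'\in\mathcal A}\sd\big(\Phi(\lambda)-\Phi(\lambda')\big)\,.
\end{equation}
Since $\Phi(\lambda)-\Phi(\lambda')=\EE_ZF(\lambda)-\EE_ZF(\lambda')$, Hypothesis~\ref{hyp} implies $\sigma(\mathcal A)\le2\sqrt{C_f/n}$.

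\subsection{Main results}

The first two theorems assume nothing about the free energy.

\begin{theorem}[Thermal fluctuations]\label{thm:th}
For every model,
\[
\EE_\lambda\Vth\le\frac{5K\rho}{sn}\,.
\]
The same bound holds for $\EE_\tau\Vth$ along any expanding path.
\end{theorem}

For bounded signals this gives thermal concentration as soon as $K=o(\sqrt{sn})$.

\begin{theorem}[Fluctuations at fixed signal and data]\label{thm:Z}
For every model with bounded signal,
\[
\EE_\lambda V_Z\le\frac{C(K,S)}{\sqrt{sn}}\,.
\]
\end{theorem}

The next statement is our main result.

\begin{theorem}[Total fluctuations]\label{thm:tot}
For every model with bounded signal,
\begin{equation}\label{eq:main}
c(K,S)\Big(\frac{\sigma(\cD)}s\Big)^{p+2}\le\EE_\lambda\Vtot\le C(K,S)\Big(\frac{\sigma(\cD)}s+\frac1{\sqrt{sn}}\Big)\,.
\end{equation}
In particular, under Hypothesis~\ref{hyp} on $\cD$,
\begin{equation}\label{eq:main2}
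\EE_\lambda\EE\big\langle\|Q-\EE\langle Q\rangle\|_\F^2\big\rangle\le\frac{C(K,S)(1+\sqrt{C_f})}{s\sqrt n}\,.
\end{equation}
\end{theorem}

Consider a sequence of models with $K,S$ fixed, and $s=s_n$ with $s_nn\to+\infty$. By \eqref{eq:main}, $\EE_\lambda\Vtot\to0$ \emph{if and only if} $\sigma(\cD)=o(s_n)$. Under Hypothesis~\ref{hyp}, the choice $s_n=n^{-1/4}$ makes both the overlap variance and the change in the averaged free energy $O(n^{-1/4})$. The same balance applied to the bound of \cite{Barbier} gives $n^{-1/10}$.

Boundedness of the signal can be dropped, and a single parameter is enough for the average, if the free energy is controlled on a somewhat larger set.

\begin{theorem}[Total fluctuations along a path]\label{thm:path}
Consider any model and any expanding path. Put $\Lambda\equiv\|\lambda(s)\|+s$, $\mathcal A\equiv\{\lambda:\frac s2I\preceq\lambda\preceq\Lambda I\}$ and $\epsilon\equiv\sigma(\mathcal A)+\sqrt{\Lambda\rho/n}$. Then, with $C$ universal,
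\[
\EE_\tau\Vtot\le C\Big(\frac{K\rho\,\epsilon}s+\frac{K^2\epsilon^2}{s^2}\Big)\,.
\]
\end{theorem}

Finally, all these rates are attained.

\begin{theorem}[Optimality]\label{thm:lower}
For every $K$ there are constants $n_0,c,C_f$, depending only on $K$, with the following properties. Let $s\in(0,1]$ and $\mathcal B\equiv\{\lambda:0\prec\lambda\preceq4KsI\}$. The models below have i.i.d.\ signal rows with $S=1$, have conditionally independent observations, and satisfy Hypothesis~\ref{hyp} on $\mathcal B$.
\begin{itemize}
\item[(a)] If $n\ge n_0$, there is a model such that, for every $\lambda\in\mathcal B$,
\[
\Vtot(\lambda)\ge c\min\Big\{1,\frac1{s\sqrt n}\Big\}\,.
\]
\item[(b)] If $sn\ge n_0$, there is a model such that
\[
\EE_\lambda\EE\big\langle\|Q-\langle Q\rangle\|_\F^2\big\rangle\ge\frac c{sn}\,,\qquad\EE_\lambda V_Z\ge\frac c{\sqrt{sn}}\,.
\]
There is also such a model for the average $\EE_\tau$ along $\lambda(\tau)=(s+\tau)I$.
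\end{itemize}
\end{theorem}

Thus, under Hypothesis~\ref{hyp}, the worst-case order of $\EE_\lambda\Vtot$ is exactly $\min\{1,1/(s\sqrt n)\}$, and $s_n\sqrt n\to+\infty$ is exactly the range in which concentration is guaranteed. Particular models may concentrate faster. We do not claim that the dependence on $K$ in Theorem~\ref{thm:path}, or the exponent $p+2$ in \eqref{eq:main}, is optimal.

\section{Proof of the concentration theorems}\label{sec:proof}

The Nishimori identity gives $\EE[\langle Q\rangle|\cY,Y]=M$. Writing $\bar M\equiv\EE M=\EE\langle Q\rangle$, we get
\begin{equation}\label{eq:decomp}
\Vtot=\Vth+\EE\|M-\bar M\|_\F^2\,,\qquad V_Z\le2\Vth+2\,\EE\|M-\EE_ZM\|_\F^2\,.
\end{equation}
For the second relation we used that $\EE_Z\langle Q\rangle$ is the best approximation of $Q$ by a function of $(X,\cY)$. It is therefore enough to study $\Vth$ and the symmetric matrix $M$. Let $e_{kl}\equiv(e_k+e_l)/\sqrt2$. A symmetric matrix $A$ satisfies $A_{kl}=e_{kl}^\tr Ae_{kl}-(A_{kk}+A_{ll})/2$ for $k\neq l$, so
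\begin{equation}\label{eq:polar}
\|A\|_\F^2\le2K\sum_k(e_k^\tr Ae_k)^2+4\sum_{k<l}(e_{kl}^\tr Ae_{kl})^2\,.
\end{equation}

\subsection{Preliminaries: the channel in continuous time}\label{sec:prelim}

The noise enters \eqref{eq:H} only through $Z\lambda^{1/2}$, whose rows are i.i.d.\ Gaussian with covariance $\lambda$. Hence two independent channels with matrices $\lambda$ and $\lambda'$ produce the same random Hamiltonian, in law given $(X,\cY)$, as one channel with matrix $\lambda+\lambda'$. By Jensen's inequality $\bar M(\lambda)$ is then nondecreasing for the Loewner order. Also $\nabla_ZG=-m\lambda^{1/2}/n$, and the Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
\EE_Z(G-\Phi)^2\le\frac{\|\lambda\|}{n^2}\,\EE_Z\|m\|_\F^2\,,\qquad\|G-\Phi\|_2^2\le\frac{\|\lambda\|\rho}n\,.
\end{equation}

Fix $\lambda_0\succeq0$ and a unit vector $e\in\RR^K$. Set $\lambda_t\equiv\lambda_0+tee^\tr$ and $\rho_e\equiv\EE|Xe|^2/n\le\rho$. We realize all the channels $\lambda_t$ together by observing the output $Y^0$ of the channel $\lambda_0$ and the process
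\[
y_t=tXe+B_t\,,
\]
where $B$ is an independent Brownian motion in $\RR^n$. Let $\cF_t$ be generated by $\cY$, $Y^0$ and $(y_u)_{u\le t}$. Let $m_t$ and $\Gamma_t$ be the mean and covariance of $Xe$ given $\cF_t$, and put $q_t\equiv|m_t|^2/n$. With $\mu$ the law of $Xe$ given $\cF_0$, define
\[
\ell(t,y)\equiv\ln\int e^{y\cdot v-t|v|^2/2}\,d\mu(v)\,,\qquad G_t\equiv G(\lambda_0)-\frac1n\ell(t,y_t)\,.
\]
For each $t$, and given $(X,\cY)$, the pair $(q_t,G_t)$ has the law of $(e^\tr M(\lambda_t)e,G(\lambda_t))$.

For $t>0$ the function $\ell$ is smooth and $\partial_t\ell=-\frac12(\Delta\ell+|\nabla\ell|^2)$. Moreover $m_t=\nabla\ell(t,y_t)$ and $\Gamma_t=\nabla^2\ell(t,y_t)$. The innovation $W_t\equiv y_t-\int_0^tm_u\,du$ is an $(\cF_t)$-Brownian motion \cite[Chapter~7]{LS}. It\^o's formula therefore gives
\begin{equation}\label{eq:ito}
dG_t=-\frac12q_t\,dt-\frac1nm_t\cdot dW_t\,,\qquad dm_t=\Gamma_t\,dW_t\,.
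\end{equation}
Since $m_t$ is a martingale bounded in $L^2$, the process $q_t$ is a submartingale and
\begin{equation}\label{eq:chi}
\EE q_t-\EE q_u=\int_u^t\chi\,,\qquad\int_0^\infty\chi\le\rho_e\,,\qquad\text{where}\quad\chi(t)\equiv\frac1n\EE\|\Gamma_t\|_\F^2\,.
\end{equation}

Let $\Gamma=\Gamma(\lambda)$ be the $nK\times nK$ posterior covariance of $x$, with blocks $\Gamma^{kl}\equiv\langle(x^k-m^k)(x^l-m^l)^\tr\rangle$. The same construction with $X$ in place of $Xe$ realizes the channels $\lambda_0+tI$. It gives, for $\lambda\succ0$ and $\delta>0$,
\begin{equation}\label{eq:chiI}
\Tr\bar M(\lambda+\delta I)-\Tr\bar M(\lambda)=\frac1n\int_0^\delta\EE\|\Gamma(\lambda+uI)\|_\F^2\,du\,.
\end{equation}
Together with monotonicity, this shows that $\bar M$ is continuous on positive definite matrices.

The following lemma controls the posterior fluctuations in the direction of the posterior mean.

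\begin{lemma}[Fluctuations along the mean]\label{lem:stein}
If $\lambda\succ0$ and $\EE\|\Gamma\|_\F^2<+\infty$, then for all $k,l$,
\[
\EE\big[\big(m^k\cdot(X^l-m^l)\big)^2\big]\le(\lambda^{-1})_{ll}\,\EE|m^k|^2+\EE\|\Gamma^{kl}\|_\F^2\,.
\]
\end{lemma}

\begin{proof}
We use the second-order Stein formula \cite{Stein,BZ}: if $z$ is a standard Gaussian vector and $u$ is a smooth vector field such that $u(z)$ and $\nabla u(z)$ are square integrable, then
\[
\EE\big[(z\cdot u-\operatorname{div}u)^2\big]=\EE|u|^2+\EE\Tr\big((\nabla u)^2\big)\,.
\]
Apply it at fixed $(X,\cY)$, with $z=Z$ and $u_{ia}=m_{ik}w_a$, where $w\equiv\lambda^{-1/2}e_l$. By \eqref{eq:H},
\[
\sum_aw_a\frac{\partial m_{ik}}{\partial Z_{ja}}=\Gamma^{kl}_{ij}\,.
\]
Thus $\operatorname{div}u=\Tr\Gamma^{kl}$ and $\Tr((\nabla u)^2)=\Tr((\Gamma^{kl})^2)\le\|\Gamma^{kl}\|_\F^2$. Also $|u|^2=(\lambda^{-1})_{ll}|m^k|^2$ and $Z\cdot u=m^k\cdot(Yw-X^l)$. We obtain
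\[
\EE\big[\big(m^k\cdot X^l-(m^k\cdot Yw-\Tr\Gamma^{kl})\big)^2\big]\le(\lambda^{-1})_{ll}\,\EE|m^k|^2+\EE\|\Gamma^{kl}\|_\F^2\,.
\]
The quantity $m^k\cdot Yw-\Tr\Gamma^{kl}$ is a function of $(\cY,Y)$. Replacing it by the best such approximation of $m^k\cdot X^l$, which is $m^k\cdot m^l$, decreases the left side.
\end{proof}

We state two more results now and prove them in section~\ref{sec:mono}. The first says that $q_t$ is almost monotone, and that its integral is almost a free energy increment.

\begin{proposition}[Monotone approximation]\label{prop:mono}
Let $J\equiv[s/2,3s]$. The process $g_t\equiv\inf_{u\ge t}q_u$ is continuous and nondecreasing, $0\le g_t\le q_t$, and
\begin{equation}\label{eq:qg}
\int_J\|q_t-g_t\|_2^2\,dt\le\frac{C\rho}n\,.
\end{equation}
There is a random variable $R$ with $\|R\|_2\le C\sqrt{s\rho/n}$ such that, for all $u\le t$ in $J$,
\begin{equation}\label{eq:R}
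\Big|\int_u^tq-2(G_u-G_t)\Big|+\int_u^t(q-g)\le R\,.
\end{equation}
\end{proposition}

The second is where the exponent $1/2$ comes from. A finite difference with a fixed step $\delta$ gives a bound of the form $\epsilon^2/\delta^2+\delta$, and hence $\epsilon^{2/3}$. A step that depends on the point gives $\epsilon$.

\begin{proposition}[Finite differences with variable step]\label{prop:var}
Let $\epsilon,\varrho>0$.
\begin{itemize}
\item[(i)] Let $\gamma:\RR\to[0,\varrho]$ be continuous and nondecreasing, and put
\[
\phi_\pm(t)\equiv\inf_{\delta>0}\Big\{\frac\epsilon\delta+|\gamma(t\pm\delta)-\gamma(t)|\Big\}\,.
\]
Then $\int_\RR\phi_\pm^2\le10\,\epsilon\varrho$.
\item[(ii)] Let $g:(a,b)\to[0,\varrho]$ be a random continuous nondecreasing function such that $\sd(\int_u^tg)\le\epsilon$ for all $a<u<t<b$. Then $\int_a^b\Var(g_t)\,dt\le48\,\epsilon\varrho$.
\end{itemize}
\end{proposition}

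\subsection{Thermal fluctuations: proof of Theorem~\ref{thm:th}}

We have
\[
n(Q-M)_{kl}=(X^k-m^k)\cdot m^l+m^k\cdot(x^l-m^l)+(X^k-m^k)\cdot(x^l-m^l)\,.
\]
Given $(\cY,Y)$, the variables $X-m$ and $x-m$ are centered and i.i.d., so these three terms are orthogonal. The conditional second moment of the third is $\Tr(\Gamma^{kk}\Gamma^{ll})\le\|\Gamma^{kk}\|_\F\|\Gamma^{ll}\|_\F$. If $v,v'$ are two replicas of $x-m$, the Cauchy--Schwarz inequality also gives
\[
\|\Gamma^{kl}\|_\F^2=\big\langle(v^k\cdot v'^k)(v^l\cdot v'^l)\big\rangle\le\|\Gamma^{kk}\|_\F\|\Gamma^{ll}\|_\F\,.
\]
We apply Lemma~\ref{lem:stein} to the first two terms and sum over $k,l$. For $\lambda\succeq sI$ this yields
\begin{equation}\label{eq:thpoint}
\Vth\le\frac{2K\rho}{sn}+\frac{3K}{n^2}\sum_k\EE\|\Gamma^{kk}\|_\F^2\,.
\end{equation}
If $\EE\|\Gamma\|_\F^2=+\infty$ then the right side is infinite, so \eqref{eq:thpoint} holds in all cases.

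On the cube, integrate $\EE\|\Gamma^{kk}\|_\F^2$ over $\lambda_{kk}$ first, using \eqref{eq:chi} with $e=e_k$. This gives $\EE_\lambda\EE\|\Gamma^{kk}\|_\F^2\le n\rho_{e_k}/s$. Since $\sum_k\rho_{e_k}=\rho$, the first claim follows.

Along a path, the function $T(\tau)\equiv\Tr\bar M(\lambda(\tau))$ is nondecreasing with values in $[0,\rho]$, and $\lambda(\tau+\delta)\succeq\lambda(\tau)+\delta I$. In the Brownian realization, $\Gamma(\lambda(\tau)+uI)$ is almost surely continuous in $u$. So \eqref{eq:chiI} and Fatou's lemma give $\EE\|\Gamma(\lambda(\tau))\|_\F^2\le nT'(\tau)$ wherever $T$ is differentiable. As $\int_0^sT'\le\rho$, we get $\EE_\tau\EE\|\Gamma\|_\F^2\le n\rho/s$, and we conclude with \eqref{eq:thpoint}.\qed

\subsection{Quenched fluctuations: proof of Theorems~\ref{thm:Z} and \ref{thm:tot}}

In this subsection the signal is bounded and constants depend on $K$ and $S$.

\begin{proof}[Proof of Theorem~\ref{thm:Z} and of the upper bounds in Theorem~\ref{thm:tot}]
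We may assume $sn\ge1$, because $Q$ is bounded. Let $e$ be one of the vectors $e_k,e_{kl}$, and consider a chord of $\cD$ in the direction $ee^\tr$. Along it some diagonal entry varies at speed at least $1/2$. It can therefore be written $\{\lambda_t:s<t<b\}$ with $\lambda_0\succeq0$ and $b\le3s$. Note that $0\le g_t\le q_t\le2S^2$.

By \eqref{eq:sigma}, \eqref{eq:poinc} and \eqref{eq:R}, for $s<u<t<b$,
\[
\sd\Big(\int_u^tg\Big)\le2\sd(G_u-G_t)+\|R\|_2\le2\sigma(\cD)+C\sqrt{s/n}\,.
\]
Proposition~\ref{prop:var}(ii) and \eqref{eq:qg} now give
\begin{equation}\label{eq:chord1}
\int_s^b\Var(q_t)\,dt\le C\big(\sigma(\cD)+\sqrt{s/n}+1/n\big)\le C\big(\sigma(\cD)+\sqrt{s/n}\big)\,.
\end{equation}

We repeat the argument conditionally on $(X,\cY)$. By the first inequality in \eqref{eq:poinc}, the conditional variance of $G_t$ is at most $Cs/n$. The conditional standard deviation of $\int_u^tg$ is thus at most $C\sqrt{s/n}+\EE[R^2|X,\cY]^{1/2}$, a random variable that does not depend on $u,t$ and has mean at most $C\sqrt{s/n}$. Applying Proposition~\ref{prop:var}(ii) under the conditional law, and then taking the expectation, we find
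\begin{equation}\label{eq:chord2}
\int_s^b\EE\Var(q_t|X,\cY)\,dt\le C\sqrt{s/n}\,.
\end{equation}

The chords in the direction $ee^\tr$ enter $\cD$ through at most three faces, each of area $s^{p-1}$, while $\cD$ has volume $s^p$. By Fubini's theorem, if a nonnegative function has integral at most $\beta$ on each chord, its $\EE_\lambda$-average is at most $C\beta/s$. Hence \eqref{eq:chord1}, \eqref{eq:chord2} and \eqref{eq:polar} imply
\[
\EE_\lambda\EE\|M-\bar M\|_\F^2\le C\Big(\frac{\sigma(\cD)}s+\frac1{\sqrt{sn}}\Big)\,,\qquad\EE_\lambda\EE\|M-\EE_ZM\|_\F^2\le\frac C{\sqrt{sn}}\,.
\]
With \eqref{eq:decomp} and Theorem~\ref{thm:th}, this proves Theorem~\ref{thm:Z} and the upper bound in \eqref{eq:main}. Inequality \eqref{eq:main2} follows from $\sigma(\cD)\le2\sqrt{C_f/n}$ and $s\le1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tot}]
Let $A$ be symmetric. The explicit dependence of \eqref{eq:H} on $\lambda$ contributes $\frac1n\EE_Z\Tr A(\frac12\langle x^\tr x\rangle-X^\tr m)$ to the derivative of $\Phi$ in the direction $A$. By Gaussian integration by parts, the covariance of $Z\lambda^{1/2}$ contributes $-\frac1{2n}\EE_Z\Tr A(\langle x^\tr x\rangle-m^\tr m)$. Therefore
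\[
\partial_A\Phi=\EE_Z\Tr A\big(\tfrac12M-\langle Q\rangle\big)\,.
\]
Both $\EE\|M-\bar M\|_\F^2$ and $\EE\|\langle Q\rangle-\bar M\|_\F^2$ are at most $\Vtot$. So $\Psi\equiv\Phi-\EE\Phi$ satisfies $|\nabla\Psi|\le C$ and $\EE|\nabla\Psi|^2\le C\Vtot$.

Let $h(\lambda)\equiv\|\Psi(\lambda)-\EE_{\lambda'}\Psi(\lambda')\|_2$ and $h_*\equiv\sup_\cD h$, so that $\sigma(\cD)\le2h_*$. The Poincar\'e inequality on the cube gives $\EE_\lambda h^2\le Cs^2\EE_\lambda\Vtot$. On the other hand, $h$ is $L$-Lipschitz for the maximum norm of the entries, with $L=L(K,S)$, and $h_*\le Ls$. Thus $h\ge h_*/2$ on a subcube of side $h_*/(2L)$, and
\[
Cs^2\,\EE_\lambda\Vtot\ge\EE_\lambda h^2\ge\frac{h_*^2}4\Big(\frac{h_*}{2Ls}\Big)^p\,.\qedhere
\]
\end{proof}

\subsection{Fluctuations along a path: proof of Theorem~\ref{thm:path}}

We may assume $\epsilon<+\infty$. Extend the path to $[-s/2,+\infty)$ by setting $\lambda'(\tau)=I$ outside $[0,s]$. For a unit vector $e$, let $\gamma(\tau)\equiv e^\tr\bar M(\lambda(\tau))e$, continued as a constant for $\tau\le-s/2$. This function is continuous and nondecreasing, with values in $[0,\rho_e]$.

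Fix $\tau\in[0,s]$ and use section~\ref{sec:prelim} with $\lambda_0\equiv\lambda(\tau)-see^\tr$. Then $\lambda_s=\lambda(\tau)$, and $\lambda_t\in\mathcal A$ for $t\in[s/2,3s/2]$. By \eqref{eq:poinc} and \eqref{eq:R}, we have $\|R\|_2\le C\epsilon$ and $\sd(\int_u^tq)\le C\epsilon$ for $u,t$ in that interval.

Let $0<\delta\le s/2$. The submartingale property and Proposition~\ref{prop:mono} give, respectively,
\[
q_s\le\EE\Big[\frac1\delta\int_s^{s+\delta}q\,\Big|\,\cF_s\Big]\,,\qquad q_s\ge g_s\ge\frac1\delta\int_{s-\delta}^sg\ge\frac1\delta\int_{s-\delta}^sq-\frac R\delta\,.
\]
Since $\lambda_{s+\delta}\preceq\lambda(\tau+\delta)$ and $\lambda_{s-\delta}\succeq\lambda(\tau-\delta)$, we have $\EE q_t\le\gamma(\tau+\delta)$ on $[s,s+\delta]$ and $\EE q_t\ge\gamma(\tau-\delta)$ on $[s-\delta,s]$. The positive and negative parts of $q_s-\EE q_s=q_s-\gamma(\tau)$ thus satisfy
\[
\|(q_s-\gamma(\tau))_\pm\|_2\le\frac{C\epsilon}\delta+|\gamma(\tau\pm\delta)-\gamma(\tau)|\,.
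\]
For $\delta>s/2$ we use this inequality at $s/2$, at an extra cost $C\epsilon/s$. Optimizing over $\delta$ gives $\|(q_s-\gamma(\tau))_\pm\|_2\le C(\phi_\pm(\tau)+\epsilon/s)$. By Proposition~\ref{prop:var}(i),
\[
\EE_\tau\Var(e^\tr Me)\le C\Big(\frac{\epsilon\rho_e}s+\frac{\epsilon^2}{s^2}\Big)\,.
\]
We insert this in \eqref{eq:polar} and use $\rho_{e_{kl}}\le\rho_{e_k}+\rho_{e_l}$. This gives the announced bound for $\EE_\tau\EE\|M-\bar M\|_\F^2$. Finally $\epsilon^2\ge s\rho/n$, so Theorem~\ref{thm:th} gives $\EE_\tau\Vth\le5K\epsilon^2/s^2$, and \eqref{eq:decomp} ends the proof.\qed

\section{Monotone approximation and finite differences}\label{sec:mono}

\subsection{Proof of Proposition~\ref{prop:mono}}

Continuity of $g$ follows from that of $q$. Expanding the square, $|m_u|^2\ge|m_t|^2+2m_t\cdot(m_u-m_t)$. Hence
\[
0\le q_t-g_t\le\frac2n\sup_{u\ge t}|m_t\cdot(m_u-m_t)|\,.
\]
For $u\ge t$, the process $m_t\cdot(m_u-m_t)=\EE[m_t\cdot(Xe-m_t)|\cF_u]$ is a martingale. We apply Doob's inequality, and then Lemma~\ref{lem:stein} to the model with $K=1$, signal $Xe$, data $(\cY,Y^0)$ and signal-to-noise ratio $t$:
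\[
\|q_t-g_t\|_2^2\le\frac{16}{n^2}\EE\big[\big(m_t\cdot(Xe-m_t)\big)^2\big]\le\frac{16}n\Big(\frac\rho t+\chi(t)\Big)\,.
\]
Integrating over $J$ and using \eqref{eq:chi} proves \eqref{eq:qg}. Now define
\[
R\equiv\int_J(q-g)+\frac4n\sup_{t\in J}\Big|\int_{s/2}^tm_u\cdot dW_u\Big|\,.
\]
Then \eqref{eq:R} follows from \eqref{eq:ito}. The first term of $R$ has $L^2$ norm at most $C\sqrt{s\rho/n}$ by \eqref{eq:qg} and Cauchy--Schwarz. So does the second, by Doob's inequality and $\EE|m_u|^2\le n\rho$.\qed

\subsection{Proof of Proposition~\ref{prop:var}}

\begin{proof}[Proof of (i)]
By reflection it suffices to treat $\phi_+$. Adding to $\gamma$ an arbitrarily small bounded increasing function only increases $\phi_+$, so we may assume that $\gamma$ is strictly increasing. Starting from any $t_0$, define $t_0<t_1<\dots$ by
\[
(t_{j+1}-t_j)\,\omega_j=\epsilon\,,\qquad\omega_j\equiv\gamma(t_{j+1})-\gamma(t_j)\,.
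\]
Each step has length at least $\epsilon/\varrho$, so $t_j\to+\infty$, and $\sum_j\omega_j\le\varrho$. For $t\in[t_j,t_{j+1})$, the two choices $\delta=t_{j+1}-t$ and $\delta=t_{j+2}-t\ge\epsilon/\omega_{j+1}$ give
\[
\phi_+(t)\le\omega_j+\min\Big\{\frac\epsilon{t_{j+1}-t},\,2\omega_{j+1}\Big\}\,.
\]
For any $\omega>0$ we have
\begin{equation}\label{eq:minint}
\int_0^\infty\min\{\epsilon/u,\omega\}^2\,du=2\epsilon\omega\,.
\end{equation}
Therefore $\int_{t_j}^{t_{j+1}}\phi_+^2\le2\epsilon\omega_j+8\epsilon\omega_{j+1}$. Sum over $j$ and let $t_0\to-\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\gamma(t)\equiv\EE g_t$, extended continuously by constants outside $(a,b)$. For $0<\delta\le b-t$, monotonicity gives
\[
g_t-\gamma(t)\le\frac1\delta\int_t^{t+\delta}(g-\gamma)+\gamma(t+\delta)-\gamma(t)\,,
\]
so $\|(g_t-\gamma(t))_+\|_2\le\epsilon/\delta+\gamma(t+\delta)-\gamma(t)$. A step $\delta>b-t$ can be replaced by $b-t$ at an extra cost $\epsilon/(b-t)$. Since also $|g_t-\gamma(t)|\le\varrho$,
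\[
\|(g_t-\gamma(t))_+\|_2\le\phi_+(t)+\min\Big\{\frac\epsilon{b-t},\varrho\Big\}\,.
\]
By (i) and \eqref{eq:minint}, the square of the right side has integral at most $24\,\epsilon\varrho$. The negative part is treated symmetrically.
\end{proof}

\section{Optimality of the rates}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The rows of the signal are $\xi_ie_1$, with $\xi_i$ i.i.d.\ uniform signs. Then $Q_{11}$ is the only nonzero entry of $Q$, and the perturbation reduces to the scalar channel $y=\sqrt t\,\xi+z$ with $t=\lambda_{11}$ and $z$ standard Gaussian. For $\lambda\in\mathcal B$ we have $0<t\le4Ks$.

\subsection{Preliminaries: a block of parity checks}

Consider $N$ of the signs, still denoted $\xi$. Draw $r$ independent uniform subsets $A_1,\dots,A_r$ of $\{1,\dots,N\}$ as hyper-parameters, and observe the parities $\prod_{i\in A_\nu}\xi_i$ for $\nu\le r$. Let $\cC\subset\{-1,1\}^N$ be the set of configurations having the observed parities. Let $\pi$ be the posterior given $y$ alone, which is a product measure. The full posterior is $\pi(\,\cdot\,|\cC)$, and the partition function of the block is
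\[
\mathcal Z_r=\pi(\cC)\prod_{i\le N}e^{-t/2}\cosh(\sqrt t\,y_i)\,.
\]
Write $\kappa_r(t)\equiv\EE\langle\xi\cdot x\rangle/N$ for the mean overlap of the block. Without parities it equals $\kappa_0(t)=\EE\tanh(t+\sqrt t\,z_1)$, which is nondecreasing and smaller than $1$. The entropy of one sign given $y$ is $\eta(t)\equiv\EE\log_2(1+e^{-2t-2\sqrt tz_1})>0$. It satisfies $\eta(0)=1$ and, by the I-MMSE relation \cite{GSV},
\begin{equation}\label{eq:eta}
\eta'(t)=-\frac{1-\kappa_0(t)}{2\ln2}\in[-1,0)\,.
\end{equation}
The next lemma says that the block is recovered when $r$ exceeds $N\eta(t)$, and that below this threshold the parities hardly change the overlap.

\begin{lemma}[Threshold for one block]\label{lem:block}
For $u>0$ let $\varepsilon(u)\equiv4\big(2^{-u/2}+e^{-u^2/(72tN)}\big)$.
\begin{itemize}
\item[(i)] If $r\ge N\eta(t)+u$, then $0\le1-\kappa_r\le\varepsilon(u)$. If $r\le N\eta(t)-u$, then $0\le\kappa_r-\kappa_0\le\varepsilon(u)$.
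\item[(ii)] $\Var(\ln\mathcal Z_r)\le C(1+tN)$.
\item[(iii)] The sequence $H_r\equiv\EE\log_2\mathcal Z_0-\EE\log_2\mathcal Z_r$ is concave, with increments in $[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $(\xi,y)$, the events $\{x\in\cC\}$ for $x\ne\xi$ have probability $2^{-r}$. They are pairwise independent, because two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. The variable
\[
\cI\equiv-\log_2\pi(\xi)=\sum_{i\le N}\log_2\big(1+e^{-2t-2\sqrt t\,\xi_iz_i}\big)
\]
has mean $N\eta(t)$ and is a $3\sqrt{tN}$-Lipschitz function of the standard Gaussian vector $(\xi_iz_i)$. Hence $\Var\cI\le9tN$, and each of its tails at distance $u/2$ from the mean has probability at most $e^{-u^2/(72tN)}$.

(i) The posterior mass outside $\xi$ is at most $\min\{1,\pi(\cC\setminus\{\xi\})/\pi(\xi)\}$. Averaging over the subsets gives $1-\kappa_r\le2\,\EE\min\{1,2^{\cI-r}\}$, and the first claim follows from the tail bound.

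For the second claim, $\kappa_r\ge\kappa_0$ because more is observed. Let $w(x)\equiv1-\xi\cdot x/N\in[0,2]$, which vanishes at $\xi$. Given $(\xi,y)$ and the event $x\in\cC$, where $x\ne\xi$, the mean of $\pi(\cC)$ is at most $\pi(\xi)+\pi(x)+2^{-r}$. By Jensen's inequality,
\[
1-\kappa_r=\EE\sum_{x\in\cC}\frac{\pi(x)w(x)}{\pi(\cC)}\ge\EE\sum_x\frac{\pi(x)w(x)}{1+2^r\pi(\xi)+2^r\pi(x)}\ge1-\kappa_0-4\,\EE\min\{1,2^{r-\cI}\}\,.
\]
In the last step we used $(1+\alpha+\beta)^{-1}\ge1-\min\{1,\alpha\}-\min\{1,\beta\}$ for $\alpha,\beta\ge0$, and the fact that $\xi$ has law $\pi$ given $y$. The tail bound again concludes.

(ii) Let $T\equiv2^{\min\{r,\cI\}}\pi(\cC)$. Since $\EE[\pi(\cC)|\xi,y]\le2^{-\cI}+2^{-r}$, we have $\EE T\le2$. Next, $1/T\le1+2^{-r}/\pi(\cC)$. Given $y$ and the subsets, the mean of $1/\pi(\cC)$ is the number of possible values of the parities, which is at most $2^r$. So $\EE T^{-1}\le2$ and $\EE(\ln T)^2\le\EE(T+T^{-1})\le4$. Finally, both $\min\{r,\cI\}$ and $\sum_i\ln\cosh(t+\sqrt t\,\xi_iz_i)$ have variance at most $9tN$.

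(iii) $H_r=-\EE\log_2\pi(\cC)$ is the entropy of the $r$ parities given $y$ and the subsets. Its increment is the entropy of one new parity given the previous ones. This lies in $[0,1]$, and it is nonincreasing in $r$ because the checks are exchangeable and conditioning reduces entropy.
\end{proof}

\subsection{Total fluctuations: proof of Theorem~\ref{thm:lower}(a)}

We use many blocks with equally spaced thresholds, so that the overlap is a staircase function of $t$. A random hyper-parameter moves some thresholds up and as many down. This changes the overlap by about one step, while the changes in the free energy nearly cancel. Constants now depend on $K$, and $n$ is large. Set
\[
d\equiv\lceil\sqrt n\,\rceil\,,\qquad N\equiv\Big\lfloor\frac n{20K}\min\{1,(s\sqrt n)^{-1/2}\}\Big\rfloor\,,\qquad
\cJ\equiv\{j\in\mathbb Z:N\eta(4Ks)-2d\le jd\le N+2d\}\,.
\]
We have $N\ge cn^{3/4}$ and $\eta(4Ks)\ge\eta(4K)>0$, so all elements of $\cJ$ are positive. By \eqref{eq:eta}, $|\cJ|\le4KsN/d+5$. Hence $2N|\cJ|\le n/50+n/2\le n$, and we can assign to each $j\in\cJ$ two blocks of $N$ signs, all disjoint. The remaining signs enter no parity.

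Let $U$ be a hyper-parameter uniform on $\{0,1,2\}$. If $j\not\equiv U\pmod3$, each of the two blocks of index $j$ receives $jd$ parities. If $j\equiv U\pmod3$, one receives $(j-1)d$ parities and the other $(j+1)d$. Given $U$, the blocks are independent and the posterior factorizes over them.

\emph{The free energy concentrates.} Lemma~\ref{lem:block}(ii), applied also to the remaining signs with $r=0$, gives $\Var(nF|U)\le Cn$. Up to a term that does not depend on $U$,
\[
\EE[nF|U]=-\ln2\sum_{j\in\cJ,\ j\equiv U}\big(2H_{jd}-H_{(j-1)d}-H_{(j+1)d}\big)\,.
\]
By Lemma~\ref{lem:block}(iii) the summands are nonnegative. Their sum over all $j\in\cJ$ telescopes and is at most $d$. Therefore $\Var(nF)\le Cn+d^2$, which is Hypothesis~\ref{hyp} on $\mathcal B$.

\emph{The overlap fluctuates.} Fix $0<t\le4Ks$. Up to a term that does not depend on $U$,
\begin{equation}\label{eq:QU}
\EE[\langle Q_{11}\rangle|U]=\frac Nn\sum_{j\in\cJ,\ j\equiv U}\Delta_j\,,\qquad\Delta_j\equiv\kappa_{(j-1)d}+\kappa_{(j+1)d}-2\kappa_{jd}\,.
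\end{equation}
Let $j_*$ be an integer nearest to $N\eta(t)/d$. Then $j_*\pm1\in\cJ$. Since $tN\le n^{3/4}$, we have $\varepsilon(d/2)\le n^{-2}$ for large $n$. By Lemma~\ref{lem:block}(i), $\kappa_{jd}$ is within $n^{-2}$ of $\kappa_0$ for $j<j_*$, and within $n^{-2}$ of $1$ for $j>j_*$. Up to errors of at most $4n^{-2}$, we thus have
\[
\Delta_j=0\quad\text{for }|j-j_*|\ge2\,,\qquad\Delta_{j_*-1}=\kappa_{j_*d}-\kappa_0\,,\qquad\Delta_{j_*+1}=\kappa_{j_*d}-1\,.
\]
The integers $j_*-1$, $j_*$, $j_*+1$ are distinct modulo $3$. So the values of \eqref{eq:QU} at $U\equiv j_*-1$ and $U\equiv j_*+1$ differ by at least
\[
\frac Nn\Big(1-\kappa_0(4K)-\frac4n\Big)\ge\frac{cN}n\,.
\]
It follows that $\Vtot\ge\Var\big(\EE[\langle Q_{11}\rangle|U]\big)\ge c(N/n)^2\ge c\min\{1,1/(s\sqrt n)\}$.\qed

\subsection{Thermal and noise fluctuations: proof of Theorem~\ref{thm:lower}(b)}

Under either average, $t$ is uniform on $(a,a+s)$, with $a=2Ks$ or $a=s$. Take a single block with $N=n$ and $r=\lceil n\eta(t_0)\rceil$, where $t_0\equiv a+s/2$. Hypothesis~\ref{hyp} holds on $\mathcal B$ by Lemma~\ref{lem:block}(ii).

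Let $\delta\equiv L\sqrt{s/n}$, where $L=L(K)$ is large, and take $n_0>4L^2$ so that $\delta<s/2$. By \eqref{eq:eta}, $r$ exceeds $n\eta(t_0+\delta)$ and falls short of $n\eta(t_0-\delta)$, in both cases by at least $cL\sqrt{sn}-1$. For $L$ large enough, Lemma~\ref{lem:block}(i) and \eqref{eq:chi} give
\begin{equation}\label{eq:jump}
\int_{t_0-\delta}^{t_0+\delta}\chi=\kappa_r(t_0+\delta)-\kappa_r(t_0-\delta)\ge\frac{1-\kappa_0(4K)}2\,.
\end{equation}

Here $m$ and $\Gamma$ denote the posterior mean and covariance of $\xi$. The Nishimori identity gives $\EE[\xi^\tr\Gamma\xi]=\EE[m^\tr\Gamma m]+\EE\|\Gamma\|_\F^2\ge n\chi$. Hence
\[
\EE\big\langle(Q_{11}-\langle Q_{11}\rangle)^2\big\rangle=\frac1{n^2}\EE[\xi^\tr\Gamma\xi]\ge\frac{\chi(t)}n\,.
\]
Averaging over $t$ and using \eqref{eq:jump} proves the first bound.

For the second we argue as in the Schwartz--Soffer inequality \cite{SS}. Given $(X,\cY)$, the variable $\zeta\equiv\xi\cdot z/\sqrt n$ is standard Gaussian. Since $\partial m_i/\partial z_j=\sqrt t\,\Gamma_{ij}$, Gaussian integration by parts gives
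\[
\EE\big[\zeta\big(\langle Q_{11}\rangle-\EE_Z\langle Q_{11}\rangle\big)\big]=\frac{\sqrt t}{n^{3/2}}\EE[\xi^\tr\Gamma\xi]\ge\sqrt{\frac sn}\,\chi(t)\,.
\]
By Cauchy--Schwarz, $V_Z\ge s\chi(t)^2/n$. One more application of Cauchy--Schwarz, with \eqref{eq:jump}, yields
\[
\frac1s\int_a^{a+s}V_Z\,dt\ge\frac1n\int_{t_0-\delta}^{t_0+\delta}\chi^2\ge\frac c{n\delta}=\frac c{L\sqrt{sn}}\,.
\]
This completes the proof of Theorem~\ref{thm:lower}.\qed

\end{document}
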